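\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\newcommand{\bC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\KK}{\mathcal K}
\DeclareMathOperator{\crk}{corank}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\numberwithin{equation}{section}

\title{On the Waring problem for projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve, in all large degrees, the weak Waring problem for the coordinate ring of an arbitrary complex projective variety $X$. If $\dim X=n$, the number of $k$-th powers needed to write a general element of large degree $kd$ is exactly the one given by counting parameters. It equals $k^n$ or $k^n+1$, and the Hilbert polynomial decides which. The first value occurs for Fano manifolds and the second for manifolds of general type. We also determine the dimensions of all secant varieties of the variety of $k$-th powers.
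\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an integral complex projective variety of dimension $n\ge1$, possibly singular, and let $A$ be an ample line bundle on $X$. Put $R_d=H^0(X,A^d)$ and $P(d)=\dim R_d$. Every standard graded $\bC$-domain of dimension $n+1$ agrees in large degrees with such a ring $\bigoplus R_d$. Fix $k\ge2$. In the terminology of \cite{FOS}, the {\em weak Waring problem} for this ring reads as follows.

\begin{problem}\label{pb:1}
Find the least number $w_k(d)$ such that a general element of $R_{kd}$ is a sum of $w_k(d)$ $k$-th powers of elements of $R_d$.
\end{problem}

It is part of a finer question.

\begin{problem}\label{pb:2}
Find the dimension of the Zariski closure $\Sigma_s(d)\subset R_{kd}$ of the set of all sums $g_1^k+\dots+g_s^k$ with $g_i\in R_d$.
\end{problem}

A sum of squares is unchanged by orthogonal substitutions. We therefore set $\kappa_s=\binom s2$ for $k=2$ and $\kappa_s=0$ for $k\ge3$. For $s\le P(d)$, counting parameters gives
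\begin{equation}\label{eq:count}
\dim\Sigma_s(d)\le\min\{sP(d)-\kappa_s,\;P(kd)\}.
\end{equation}

These problems have been studied mainly for polynomial rings, that is, for $X=\PP^n$ and $A=\OO(1)$. There the case $d=1$ is the theorem of J.~Alexander and A.~Hirschowitz \cite{AH1}. R.~Fr\"oberg, G.~Ottaviani and B.~Shapiro \cite{FOS} proved that $w_k(d)\le k^n$, with equality for large $d$. Very recently D.~Brosch and B.~Shapiro \cite{BS} extended this bound from general forms to all forms. Ottaviani conjectured that the parameter count gives $w_k(d)$ for every $d\ge2$. This is known for binary forms \cite{LORS} and, when $k\ge3$, for ternary forms \cite{DH}. Partial answers to Problem~\ref{pb:2} in more variables are given in \cite{BC,CP,OT}. For other varieties we mention the results on sums of squares on varieties of minimal degree \cite{BPSV} and the circle method on curves \cite{Sa}.

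The proofs in \cite{FOS,BS} use a configuration built from roots of unity, which has no counterpart on an arbitrary variety. There is also very little room, since $k^nP(d)$ and $P(kd)$ have the same leading term and may even be equal. Our main result is that the count is nevertheless exact on every variety.

\begin{theorem}\label{th:main}
Given $X$, $A$ and $k\ge2$, for all sufficiently large $d$ and all $1\le s\le k^n+1$ one has
$$\dim\Sigma_s(d)=\min\{sP(d)-\kappa_s,\;P(kd)\}.$$
In particular, $w_k(d)=k^n$ if $k^nP(d)-\kappa_{k^n}\ge P(kd)$, and $w_k(d)=k^n+1$ otherwise.
\end{theorem}

For smooth $X$ the answer is governed by the canonical class.

\begin{corollary}\label{cor}
Let $X$ be smooth and let $d$ be sufficiently large.

\noindent{\rm(i)} If $K_X\cdot A^{n-1}<0$, then $w_k(d)=k^n$. If $K_X\cdot A^{n-1}>0$, then $w_k(d)=k^n+1$.

\noindent{\rm(ii)} If $X$ is an abelian variety, then $w_2(d)=2^n+1$. For $k\ge3$ a general element of $R_{kd}$ is a sum of $k^n$ $k$-th powers, in finitely many ways.

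\noindent{\rm(iii)} If $X$ is a K3 surface, then a general element of $R_{2d}$ is a sum of four squares, in finitely many ways up to the action of $O_4(\bC)$.
\end{corollary}

The idea of the proof is to create room by making all the $g_i$ vanish at a very large set of points. We show that these base points can afterwards be removed without any loss. The problem with base points is solved by a degeneration in the spirit of the differential Horace method \cite{AH1,AH2}. The degeneration only shows that the defect stays bounded. To make the defect disappear, we prove surjectivity for all parameters outside a set of codimension two.

\section{Geometric reformulation and proof}

Let $\OO(1)$ be a very ample power of $A$. Treating the residue classes of the exponent separately, we may replace $A^d$ by $L=L_0(d)$, where $L_0$ is a fixed line bundle and $d$ is large. For Serre vanishing and Castelnuovo--Mumford regularity we refer to \cite{Laz}.

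The set $\Sigma_s$ is the cone over the $s$-th secant variety of the variety of $k$-th powers. As in \cite{FOS}, Terracini's lemma shows that $\dim\Sigma_s$ is the rank of
$$\mu_g\colon H^0(L)^s\to H^0(L^k),\qquad (a_1,\dots,a_s)\mapsto\sum_i g_i^{k-1}a_i,$$
for general $g=(g_1,\dots,g_s)\in H^0(L)^s$. We call the elements of $\ker\mu_g$ the {\em syzygies} of $g$, and write $\delta_s$ for the dimension of this kernel for general $g$. By \eqref{eq:count}, we have to prove that
\begin{equation}\label{eq:goal}
\delta_s\le\max\{\chi_s,\kappa_s\},\qquad\text{where}\quad \chi_s=s\,h^0(L)-h^0(L^k).
\end{equation}

The following observation describes which syzygies can survive the removal of a base point.

\begin{lemma}\label{lm:limit}
Let $g,u\in H^0(L)^s$. There is a space of syzygies $a$ of $g$, of dimension at least $\delta_s$, with the following property. At every smooth point $z$ where all the $g_i$ vanish,
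\begin{equation}\label{eq:limit}
\sum_i\bigl(u_i(z)+l_i(\xi)\bigr)^{k-1}a_i(z)=0\qquad\text{for all }\xi\in T_zX.
\end{equation}
Here $L$ is trivialized near $z$, and $l_i$ is the differential of $g_i$ at $z$.
\end{lemma}

\begin{proof}
The kernel of $\mu_{g+\tau u}$ over $\bC[\tau]$ is a direct summand of rank at least $\delta_s$. Take its fiber at $\tau=0$. If $a(\tau)$ lies in this kernel, expand $\sum(g_i+\tau u_i)^{k-1}a_i(\tau)=0$ in local coordinates $x$ at $z$ and substitute $x=\tau\xi$. The coefficient of $\tau^{k-1}$ gives \eqref{eq:limit}.
\end{proof}

Curves can be treated directly.

\begin{proposition}\label{pr:curves}
Theorem~\ref{th:main} holds for $n=1$.
\end{proposition}

\begin{proof}
The case $s=1$ is trivial, so let $s\ge2$. Let $p$ be the arithmetic genus of $X$. Line bundles of degree at least $2p$ are globally generated and have no $H^1$.

Suppose that a line bundle $N$ has a section $g_1$ whose divisor is reduced, lies in the smooth locus, and is split as $B_2+\dots+B_s$ with all $\deg B_j\ge2p$. For $j\ge2$ let $g_j$ be a general section of $N$ vanishing on $B_{j+1}+\dots+B_s$. It has no zero on $B_j$, so $g_1^{k-1},\dots,g_j^{k-1}$ cut out the divisor $(k-1)(B_{j+1}+\dots+B_s)$. Hence the map of sheaves $N^{\oplus s}\to N^k$ given by the $g_i^{k-1}$ is onto. Its kernel, filtered by the position of the last nonzero coordinate, has the quotients
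\begin{equation}\label{eq:quot}
N(-(k-1)B_j),\qquad j=2,\dots,s.
\end{equation}

Take $N=L$ and let the degrees of the $B_j$ differ by at most one. For $s<k$ the bundles \eqref{eq:quot} have negative degree, so $\mu_g$ is injective. For $s=k+1$ they have large degree, so $\mu_g$ is onto. For $s=k=2$ the kernel is $\OO_X$, so $\delta_2\le1$. For $s=k$ and $p=0$ we have $X=\PP^1$, and a general $\mu_g$ is onto by \cite[Theorem 1]{FOS}.

There remains the case $s=k\ge3$, $p\ge1$. Choose general effective divisors $B_2,\dots,B_k$ of equal degree, such that $N=\OO(\sum B_j)$ satisfies $2p\le\deg L-\deg N\le2p+k$. The bundles \eqref{eq:quot} have degree zero. They are nontrivial, since moving a point of some $B_l$ with $l\neq j$ changes their class. So the tuple $g\in H^0(N)^k$ constructed above has no syzygy in $H^0(N)^k$.

Let $f$ be a general section of $L\otimes N^{-1}$. Its zeros are simple, lie in the smooth locus, and are not zeros of any $g_i$. Apply Lemma~\ref{lm:limit} to $fg$ and a general $u$. At a zero $z$ of $f$, the $k$ polynomials $u_i(z)+l_i(\xi)$ are pairwise non-proportional, so their $(k-1)$-st powers are independent. Thus \eqref{eq:limit} forces $a(z)=0$. Then $a/f\in H^0(N)^k$ is a syzygy of $g$, whence $a=0$ and $\delta_k=0$.
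\end{proof}

From now on $n\ge2$. Call a finite set $Z$ of smooth points {\em admissible} for $L$ if the restriction $H^0(L(-2))\to H^0(L(-2)|_Z)$ is bijective. A general set of
$$b=h^0(L(-2))$$
points is admissible. For large $d$ and any admissible $Z$ we have $H^1(\II_Z\otimes L(-2))=0$, and so
\begin{equation}\label{eq:reg}
\II_Z\otimes L(-1)\ \text{ is $0$-regular.}
\end{equation}
In particular $\II_Z\otimes L$ is globally generated, and $Z$ imposes independent conditions on $H^0(L)$. We shall reduce Theorem~\ref{th:main} to the following statement.

\begin{theorem}\label{th:base}
Fix $s\ge k^n$ and let $d$ be large. If $Z$ is a general set of $b$ points and $g\in H^0(\II_Z\otimes L)^s$ is general, then the image of $\mu_g$ is $H^0(\II_Z^{k-1}\otimes L^k)$.
\end{theorem}

Consider the pairs $(Z,g)$, where $Z$ is an ordered set of $b$ points imposing independent conditions on $H^0(L)$ and $g\in H^0(\II_Z\otimes L)^s$. They form an irreducible variety. For a general pair, let $\KK_s=\ker\mu_g$, and let $\KK_s^0\subset\KK_s$ consist of the syzygies all of whose components vanish on $Z$. Let $\nu=\binom{n+k-2}{n}$ be the colength of $\II_z^{k-1}$ at a smooth point $z$.

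\begin{proposition}\label{pr:remove}
One has $\delta_s\le\max\{\dim\KK_s-\nu b,\ \dim\KK_s^0\}$.
\end{proposition}

\begin{proof}
For $Z'\subset Z$ consider the rank of the functionals $a\mapsto a_i(z)$ on $\KK_s$, where $z\in Z'$ and $1\le i\le s$. The symmetric group acts on our irreducible variety of pairs, so this rank depends only on $j=|Z'|$. Call it $\rho(j)$. By submodularity of rank, $\rho$ is concave.

We use Rado's theorem in its defect form, see \cite[Ch.~11]{Ox}. It says that the largest size of an independent set of these functionals, containing at most $\nu$ functionals from each point, is $\min_j\{\rho(j)+\nu(b-j)\}$. By concavity this equals
$$q=\min\{\nu b,\ \dim\KK_s-\dim\KK_s^0\}.$$
Choose such a set, and let $S_z\subset\{1,\dots,s\}$ be the set of indices used at $z$.

We apply Lemma~\ref{lm:limit}. The values $e_{i,z}=u_i(z)$ can be prescribed freely, and we regard them as variables. At each $z$ choose $|S_z|$ of the $\nu$ monomials $\xi^\alpha$ of degree at most $k-2$. Up to nonzero constants, their coefficients in \eqref{eq:limit} are
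\begin{equation}\label{eq:cond}
\sum_i e_{i,z}^{\,k-1-|\alpha|}\,l_i^\alpha\,a_i(z),
\end{equation}
where $l_i^\alpha$ is the corresponding monomial in the coefficients of $l_i$. It suffices to show that the $q$ functionals \eqref{eq:cond} are independent on $\KK_s$ for general $e_{i,z}$.

For $T\subset\{1,\dots,s\}$ with $|T|=|S_z|$, let $p_{z,T}$ be the minor of the matrix $(e_{i,z}^{k-1-|\alpha|}l_i^\alpha)$ on the columns $T$. It is a nonzero polynomial in the $e_{i,z}$. Indeed, the rows are given by distinct monomials, and the $l_i$ are general because $\II_Z\otimes L$ is globally generated. The polynomial $p_{z,T}$ involves only the variables $e_{i,z}$ with $i\in T$, and it is divisible by each of them. Hence the products $\prod_zp_{z,T_z}$, for different choices of $(T_z)$, are linearly independent. The exterior product of the functionals \eqref{eq:cond} is
$$\sum_{(T_z)}\ \prod_z p_{z,T_z}\ \bigwedge_{z}\bigwedge_{i\in T_z}a_i(z)\ \in\ \Lambda^q\KK_s^{\vee}\otimes\bC[e_{i,z}].$$
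The term with $T_z=S_z$ for all $z$ is nonzero, and therefore so is the sum.
\end{proof}

\begin{proposition}\label{pr:inj}
For fixed $s\ge3$ and large $d$ one has $\dim\KK_s^0\le\kappa_s$.
\end{proposition}

\begin{proof}
By semicontinuity it is enough to exhibit one pair $(Z,g)$ with this property. Take general $f_1,\dots,f_s\in H^0(\OO(3))$ and $F\in H^0(L(3-3s))$, with divisors $D_1,\dots,D_s$ and $D$. By Bertini's theorem these divisors are integral, their pairwise intersections are reduced, and no component of such an intersection lies on a third divisor. Put
$$g_i=F\prod_{j\ne i}f_j,\qquad W=\bigcup_{j<l}D_j\cap D_l.$$
All the $g_i$ vanish on $D\cup W$.

Choose a minimal finite set $Z_1\subset D\setminus\bigcup D_j$ such that every element of $H^0(L(3-3k))$ vanishing on $Z_1$ vanishes on $D$. Choose a minimal finite set $Z_2\subset W\setminus D$ such that every element of $H^0(\OO(3s-3))$ vanishing on $Z_2$ vanishes on $W$. By minimality, each set imposes independent conditions on the corresponding space. Using multiples of $F$ to separate $Z_2$, we see that $Z_1\cup Z_2$ imposes independent conditions on $H^0(L)$. Since $n\ge2$, for large $d$ we have
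$$|Z_1|+|Z_2|\le h^0(L(-3))+h^0(\OO(3s-3))\le b\le h^0(L)-h^0(\OO(3s-3)).$$
The last number is the number of conditions imposed by $D$ on $H^0(L)$. So we can add points of $D$ to $Z_1\cup Z_2$ and obtain a set $Z$ of $b$ points imposing independent conditions.

Let $a$ be a syzygy of $g$ vanishing on $Z$. In the relation $\sum_ia_i\prod_{j\ne i}f_j^{k-1}=0$, every term but the $i$-th is visibly divisible by $f_i^{k-1}$. Since $D_i$ is integral, $f_i^{k-1}$ divides $a_i$. By the choice of $Z_1$ we get
$$a_i=Ff_i^{k-1}c_i,\qquad c_i\in H^0(\OO(3s-3k)),\qquad \sum_i c_i=0.$$
By the choice of $Z_2$, the section $c_i$ vanishes on $D_j\cap D_l$ whenever $i,j,l$ are distinct. Hence for $j\ne i$ the restriction $c_i|_{D_j}$ is divisible by $\prod_{l\ne i,j}f_l$. The quotient $\lambda_{ij}$ is a section of $\OO_{D_j}(6-3k)$, so it is zero for $k\ge3$ and a constant for $k=2$.

Now $c_i-\sum_{j\ne i}\lambda_{ij}\prod_{l\ne i,j}f_l$ vanishes on every $D_j$ with $j\ne i$. It is therefore divisible by a section of $\OO(3s-3)$, and must be zero. For $k\ge3$ this gives $a=0$. For $k=2$ it gives $a_i=\sum_{j\ne i}\lambda_{ij}g_j$, and restricting $\sum c_i=0$ to $D_i\cap D_j$ shows that $\lambda_{ij}=-\lambda_{ji}$.
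\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, assuming Theorem~\ref{th:base}]
We have $h^0(\II_Z^{k-1}\otimes L^k)\ge h^0(L^k)-\nu b$. So for $s=k^n$ and $s=k^n+1$, Theorem~\ref{th:base} gives $\dim\KK_s\le\chi_s+\nu b$. Now \eqref{eq:goal} follows from Propositions~\ref{pr:remove} and~\ref{pr:inj}.

For fixed $Z$, the rank of $\mu_g$ for $s$ general elements of $H^0(\II_Z\otimes L)$ is a concave function of $s$. Hence $\dim\KK_s$ is convex in $s$, and it vanishes for $s=0$. For $s=k^n-1$ we obtain
$$\dim\KK_s\le(1-k^{-n})(\chi_{k^n}+\nu b)\le\nu b,$$
because $\chi_{k^n}=O(d^{n-1})$ while $b$ grows like $d^n$. The two propositions give $\delta_s\le\kappa_s$. Thus a general $(k^n-1)$-tuple has no syzygies if $k\ge3$, and only the Koszul syzygies if $k=2$. The same then holds for its subtuples, which settles all smaller $s$. The formula for $w_k(d)$ follows, since $P(kd)/P(d)\to k^n$.
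\end{proof}

It remains to prove Theorem~\ref{th:base}. For the induction we need a stronger statement, in which $m$ of the $n$ dimensions are replaced by formal variables $y_1,\dots,y_m$.

Let $m+r=n$. Let $Y$ be an integral projective variety of dimension $r$, or a finite reduced scheme if $r=0$, with a very ample bundle $\OO(1)$ and a line bundle $L_0$. Let $L=L_0(d)$, and let $Z\subset Y$ be admissible for $L$. (If $r=0$ this means $Z=Y$.) For an integer $t$ put
\begin{align*}
G&=\bigoplus_{\varepsilon\in\{0,1\}^m}H^0\bigl(Y,\II_Z^{1-|\varepsilon|}\otimes L(-|\varepsilon|)\bigr)\,y^\varepsilon,\\
V&=\bigoplus_{\eta\in\{0,\dots,k-1\}^m}H^0\bigl(Y,\II_Z^{k-1-|\eta|}\otimes L^k(t-|\eta|)\bigr)\,y^\eta,
\end{align*}
where $\II_Z^j=\OO_Y$ for $j\le0$. The product of $k-1$ elements of $G$ and a section of $L(t)$ lies in $V$. So every $g\in G^s$ defines a map
$$\mu_g\colon H^0(Y,L(t))^s\to V,\qquad a\mapsto\sum_i g_i^{k-1}a_i.$$
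Theorem~\ref{th:base} follows from the case $m=0$, $t=0$ of the next result.

\begin{theorem}\label{th:strong}
Fix $n\ge2$, $s\ge k^n$ and an integer $t_0$. For all sufficiently large $d$, all $t\ge t_0$ and general admissible $Z$, the map $\mu_g$ is onto for every $g$ outside a closed subset of codimension at least two in $G^s$.
\end{theorem}

\begin{proof}
We argue by induction on $r$.

\smallskip\noindent
{\em Step 1. Surjectivity on fibers.} Let $\mathcal G$ and $\mathcal V$ be the sheaves whose spaces of sections are $G$ and $V$. For large $d$, the sheaf $\mathcal G$ is globally generated by \eqref{eq:reg}.

At a point outside $Z$, the fiber of $\mathcal V$ has a basis of $k^m$ monomials $y^\eta$. At a point of $Z$, with local coordinates $x_1,\dots,x_r$, it has the basis $x^\alpha y^\eta$ with $|\alpha|=\max\{0,k-1-|\eta|\}$. These are nonconstant monomials in $n$ variables with exponents less than $k$, so there are at most $k^n-1$ of them. In the first case every basis element is a product of $k-1$ monomials $y^\varepsilon$. In the second it is a product of $k-1$ factors $x_j$ or $y^\varepsilon$ with $\varepsilon\ne0$. (To see this, deal out its sorted letters cyclically to the $k-1$ factors.) By polarization, the powers $g^{k-1}$ with $g\in G$ span every fiber, once $L(t)$ is locally trivialized.

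If a fiber has dimension $N$, the tuples $g\in G^s$ whose powers fail to span it form a set of codimension at least $s-N+1$. Indeed, a hyperplane in the fiber depends on $N-1$ parameters and imposes a nontrivial condition on each $g_i$. At points of $Z$ this codimension is at least $2$, which proves the theorem for $r=0$.

For $r\ge1$, the points outside $Z$ together contribute a set of codimension at least $k^n-k^m+1-r$. This is at least $2$, because $n\ge2$. So the sheaf map $L(t)^{\oplus s}\to\mathcal V$ is onto for $g$ in an open set, independent of $t$, whose complement has codimension at least two. Applying relative Serre vanishing to its kernel over this open set, we find that
\begin{equation}\label{eq:serre}
\text{for each fixed large $d$, the conclusion holds for all sufficiently large $t$.}
\end{equation}

\smallskip\noindent
{\em Step 2. Two invariants.} Let $\mu$ be a matrix of homogeneous polynomials of the same degree on a vector space. Let $c_0(\mu)$ be its generic corank, where corank means the dimension of the cokernel. Let $c_1(\mu)$ be the largest $c$ for which the locus $\{\crk\mu\ge c\}$ has codimension at most one. Both numbers are unchanged when $\mu$ is pulled back by a linear surjection. Both are upper semicontinuous in families, since the loci in question are cones.

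Let $r\ge1$, $t\ge t_0$, and let $d$ be large. The ordered admissible sets form an irreducible variety, over which $G$ and $V$ form vector bundles. For $G$ this follows from \eqref{eq:reg}. For $V$, let $1\le j\le k-1$, and let $e_z\in H^0(L(-2))$ vanish on $Z\setminus\{z\}$ but not at $z$. The multiples of $e_z^j$ in $H^0(L^k(t-|\eta|))$ realize every jet modulo $\II_z^j$ and vanish to order $j$ at the other points. So $\II_Z^j$ always imposes independent conditions.

Let $c_i(d,t)$ denote the value of $c_i(\mu)$ for general admissible $Z$. It is the least value over all admissible $Z$. We must show that $c(d,t)=c_0(d,t)+c_1(d,t)$ is zero.

\smallskip\noindent
{\em Step 3. Choice of a hyperplane section.} For each large $d$ fix an admissible set $Z_d$ which realizes the values $c_i(d,t)$ for all $t\ge t_0$. For these sets, consider all irreducible hypersurfaces $\Delta\subset G^s$ along which $\crk\mu_g$ exceeds its generic value. As $d$ and $t$ vary, there are countably many of them.

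Let $\ell\in H^0(Y,\OO(1))$ and $Y'=\{\ell=0\}$. The kernel of the restriction of $G^s$ to $Y'$ is $(\ell H^0(\mathcal G(-1)))^s$, provided that $Y'$ misses $Z_d$. If $\Delta$ does not dominate the image of this restriction, then it is invariant under translation by the kernel. The sections $\ell$ for which $\Delta$ is invariant under $(\ell H^0(\mathcal G(-1)))^s$ form a linear subspace. This subspace is proper, since $H^0(\OO(1))\cdot H^0(\mathcal G(-1))=G$ by \eqref{eq:reg}.

A very general $\ell$ therefore has the following properties: $Y'$ is integral (finite and reduced if $r=1$), it misses every $Z_d$, and every $\Delta$ dominates the image of restriction to $Y'$. Fix such an $\ell$. Take $d_1$ so large that the theorem holds on $Y'$, with $m+1$ formal variables, for all $d\ge d_1$ and $t\ge t_0$, and that the vanishing statements used here hold in the same range.

\smallskip\noindent
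{\em Step 4. The degeneration.} Let $d>d_1$ and $t\ge t_0$. Take a general admissible set $Z'\subset Y'$ for $L|_{Y'}$. The set $Z=Z_{d-1}\cup Z'$ is admissible for $L$, by the exact sequence
$$0\to H^0(L(-3))\to H^0(L(-2))\to H^0(L(-2)|_{Y'})\to0.$$
We use four instances of our construction:
$$
\begin{array}{ll}
G,\ V,\ \mu&\text{for }(Y,\ L,\ Z,\ t),\\
G^-,\ V^-,\ \mu^-&\text{for }(Y,\ L(-1),\ Z_{d-1},\ t),\\
G^-,\ V^+,\ \mu^+&\text{for }(Y,\ L(-1),\ Z_{d-1},\ t+1),\\
G',\ V',\ \mu'&\text{for }(Y',\ L|_{Y'},\ Z',\ t),\text{ with the new variable }y=y_{m+1}.
\end{array}
$$
The linear map $G\times G^-\to G'$, $(u,v)\mapsto(u+yv)|_{Y'}$, is onto by \eqref{eq:reg} and Serre vanishing. For $(u,v)\in G^s\times(G^-)^s$ we write $\mu'_{u,v}$ for the map attached to $(u+yv)|_{Y'}$. By induction, it is onto outside a set of codimension at least two.

Write $V'=\bigoplus_{j=0}^{k-1}V'_jy^j$, and let $V^{(j)}\subset V$ consist of the elements divisible by $\ell^j$. Since $\ell$ vanishes to order one at the points of $Z'$, we have
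$$V^{(k-1)}=\ell^{k-1}V^+,\qquad V^{(k)}=\ell^kV^-,$$
and division by $\ell^j$ followed by restriction embeds $V^{(j)}/V^{(j+1)}$ in $V'_j$ for $j\le k-1$. These embeddings are bijective. Indeed, some $\mu'_{u,v}$ is onto, so $V'_j$ is spanned by the images of elements $u_i^{k-1-j}(\ell v_i)^ja_i\in V^{(j)}$. Splitting the filtration, we identify
$$V=V'_0\oplus\dots\oplus V'_{k-2}\oplus V^+,\qquad V^+/\ell V^-=V'_{k-1}.$$

Now put $g=\tau u+\ell v\in G^s$. Then
$$\mu_g(a)=\sum_{j=0}^{k-1}\tau^{k-1-j}\binom{k-1}{j}\ell^j\sum_iu_i^{k-1-j}v_i^ja_i.$$
The component of this expression in $V'_j$ is divisible by $\tau^{k-1-j}$. Dividing by these powers, we obtain a family of matrices $\theta^\tau$, homogeneous in $(u,v)$ and polynomial in $\tau$. For $\tau\ne0$ they have the same invariants as $\mu$. Hence $\theta=\theta^0$ satisfies $c_i(d,t)\le c_i(\theta)$.

The components of $\theta_{u,v}(a)$ in $V'_0,\dots,V'_{k-2}$ are those of $\mu'_{u,v}(a|_{Y'})$, and its component in $V^+$ is $\mu^+_v(a)$. Thus $\theta_{u,v}$ sends $\ell a$ to $\ell\mu_v^-(a)\in\ell V^-$, and it induces $\mu'_{u,v}$ on the quotients by the multiples of $\ell$ and by $\ell V^-$. Whenever $\mu'_{u,v}$ is onto, the snake lemma gives an exact sequence
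\begin{equation}\label{eq:snake}
\ker\mu'_{u,v}\xrightarrow{\ \partial\ }\coker\mu^-_v\to\coker\theta_{u,v}\to0.
\end{equation}
Since this holds outside codimension two,
\begin{equation}\label{eq:mono}
c_i(d,t)\le c_i(\theta)\le c_i(d-1,t),\qquad i=0,1.
\end{equation}

\smallskip\noindent
{\em Step 5. The corank drops.} Suppose that $v\in(G^-)^s$ satisfies:

(a) $\mu_v^+$ is onto;

(b) $\mu'_{u,v}$ is onto for $u$ in an open set $\Omega\subset G^s$ whose complement has codimension at least two;

(c) $\mu_v^-$ is not onto.

\noindent
We claim that $\crk\theta_{u,v}<\crk\mu^-_v$ for some $u$.

Take $\Omega$ as large as possible. If the claim fails, then $\partial=0$ in \eqref{eq:snake} for all $u\in\Omega$. By (c) there is a functional $\psi$ on $V^+$ which vanishes on $\ell\cdot\operatorname{im}\mu_v^-$ but not on $\ell V^-$. Then $\lambda=\psi\circ\mu_v^+$ descends to a functional on $H^0(L(t)|_{Y'})^s$. It does not depend on $u$, and it vanishes on $\ker\mu'_{u,v}$ because $\partial=0$. Therefore
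$$\lambda=\varphi(u)\circ\mu'_{u,v}$$
for a unique $\varphi(u)=(\varphi_0,\dots,\varphi_{k-1})\in\bigoplus_j(V'_j)^\vee$.

The map $\varphi$ is regular on $\Omega$, so by (b) it is polynomial in $u$. On the other hand, the $j$-th component of $\mu'_{u,v}$ is homogeneous of degree $k-1-j$ in $u$. By uniqueness, $\varphi_j$ is homogeneous of degree $-(k-1-j)$. Hence $\varphi_j=0$ for $j<k-1$. View $\varphi_{k-1}(u)$ as a functional on $V^+$ vanishing on $\ell V^-$. Then $\psi-\varphi_{k-1}(u)$ is nonzero and vanishes on the image of $\mu_v^+$. This contradicts (a) and proves the claim.

We deduce that
\begin{equation}\label{eq:drop}
c(d-1,t+1)=0\ \text{ and }\ c(d-1,t)>0\quad\Longrightarrow\quad c(d,t)<c(d-1,t).
\end{equation}
The first hypothesis says that (a) holds outside codimension two. Condition (b) holds whenever $v|_{Y'}$ is general. If $c_0(d-1,t)>0$, the claim applies to a general $v$ and gives $c_0(\theta)<c_0(d-1,t)$.

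Otherwise put $\gamma=c_1(d-1,t)>0$. By \eqref{eq:snake}, any irreducible hypersurface on which $\crk\theta\ge\gamma$ has the form $G^s\times\Delta$, where $\Delta$ is a hypersurface on which $\crk\mu^-\ge\gamma$. A general $v\in\Delta$ satisfies (a) and has $\crk\mu_v^-=\gamma$. By Step 3 it also satisfies (b). The claim now shows that no such hypersurface exists, so $c_1(\theta)<\gamma$. In both cases \eqref{eq:drop} follows from \eqref{eq:mono}.

\smallskip\noindent
{\em Step 6. Conclusion.} By \eqref{eq:serre} there is $t_1$ such that $c(d_1,t)=0$ for all $t\ge t_1$. By \eqref{eq:mono}, $c(d,t)=0$ for all $d\ge d_1$ and $t\ge t_1$. Suppose that $t\ge t_0$ and that $c(d,t+1)=0$ for all large $d$. By \eqref{eq:mono} and \eqref{eq:drop}, the non-negative integers $c(d,t)$ eventually decrease strictly with $d$ until they reach zero, and then remain zero. Descending from $t_1$ to $t_0$ in finitely many steps completes the proof.
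\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By the Riemann--Roch theorem, for large $d$ the difference $k^nP(d)-P(kd)$ is a polynomial of degree at most $n-1$, in which $d^{n-1}$ has the coefficient
$$-\frac{k^{n-1}(k-1)}{2\,(n-1)!}\,K_X\cdot A^{n-1}.$$
This gives (i). (For $X=\PP^1$ the difference is $k-1\ge\kappa_k$.) On an abelian variety $k^nP(d)=P(kd)$, and a dominant map between spaces of equal dimension is generically finite. This gives (ii). On a K3 surface $P(d)=d^2A^2/2+2$, so $4P(d)-6=P(2d)$. A general fiber of the map $g\mapsto g_1^2+\dots+g_4^2$ therefore has dimension $6$. It consists of linearly independent quadruples, since three squares do not suffice. So $O_4(\bC)$ acts freely on it, with finitely many orbits.
\end{proof}

\section{Final remarks}

\noindent
{\bf Remark 1.} Some restriction on $d$ is necessary in Theorem~\ref{th:main}, as the exceptions in \cite{AH1} show. Our proof gives no explicit threshold. In particular it does not settle Ottaviani's conjecture for polynomial rings in small degrees, and for $X=\PP^n$ the value of $w_k(d)$ that we obtain is the one already found in \cite{FOS}. Theorem~\ref{th:main} is related to that conjecture in the way that the asymptotic theorem of \cite{AH2}, valid on every variety, is related to interpolation problems on $\PP^n$.

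\medskip
\noindent
{\bf Remark 2.} The maximal rank is at most twice the generic rank \cite{BT}. So for large $d$ {\em every} element of $R_{kd}$ is a sum of $2k^n+2$ $k$-th powers, whatever the degree and the singularities of $X$. For polynomial rings the maximal and generic ranks coincide in large degree \cite{BS}. We do not know whether this holds for every $X$. Abelian varieties, where no parameter is to spare, are a natural test.

\medskip
\noindent
{\bf Remark 3.} Forms vanishing at many general points were used by C.~Scheiderer \cite{Sch} to bound Pythagoras numbers from below. The ideals they generate are the chopped ideals of \cite{GKT}. For $k=2$, Theorem~\ref{th:base} is a statement of this kind on an arbitrary variety: $2^n$ general sections of $\II_Z\otimes L$ generate all sections of $\II_Z\otimes L^2$.

\medskip
\noindent
{\bf Remark 4.} In our argument $k^n$ is the number of monomials in the $(k-1)$-st power of a multilinear polynomial in $y_1,\dots,y_n$. For two variables, such powers also arise in the toric degeneration of \cite{BS}. Without base points the case $r=0$ would lead to square matrices, which degenerate along a hypersurface. The base points delete at least one row from each of these matrices, and this is the source of the codimension two used in Step 5.

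\begin{thebibliography}{99}

\bibitem{AH1} J.~Alexander, A.~Hirschowitz, Polynomial interpolation in several variables, J. Algebraic Geom. {\bf 4} (1995), 201--222.

\bibitem{AH2} J.~Alexander, A.~Hirschowitz, An asymptotic vanishing theorem for generic unions of multiple points, Invent. Math. {\bf 140} (2000), 303--325.

\bibitem{BPSV} G.~Blekherman, D.~Plaumann, R.~Sinn, C.~Vinzant, Low-rank sum-of-squares representations on varieties of minimal degree, arXiv:1606.04387.

\bibitem{BT} G.~Blekherman, Z.~Teitler, On maximum, typical and generic ranks, Math. Ann. {\bf 362} (2015), 1021--1031.

\bibitem{BC} A.~T.~Blomenhofer, A.~Casarotti, Nondefectivity of invariant secant varieties, arXiv:2312.12335.

\bibitem{BS} D.~Brosch, B.~Shapiro, A uniform bound for sums of powers of complex forms, arXiv:2612.09441.

\bibitem{CP} A.~Casarotti, E.~Postinghel, Waring identifiability for powers of forms via degenerations, Proc. London Math. Soc. {\bf 128} (2024).

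\bibitem{DH} T.~H.~Dinh, T.~H.~H\`a, Frobenius dilation of Hilbert functions, Demailly's conjecture, and varieties of powers, arXiv:2609.06767.

\bibitem{FOS} R.~Fr\"oberg, G.~Ottaviani, B.~Shapiro, On the Waring problem for polynomial rings, Proc. Natl. Acad. Sci. USA {\bf 109} (2012), 5600--5602; arXiv:1112.1371.

\bibitem{GKT} F.~Gesmundo, L.~Kayser, S.~Telen, Hilbert functions of chopped ideals, arXiv:2307.02560.

\bibitem{Laz} R.~Lazarsfeld, Positivity in Algebraic Geometry I, Springer, Berlin, 2004.

\bibitem{LORS} S.~Lundqvist, A.~Oneto, B.~Reznick, B.~Shapiro, On generic and maximal $k$-ranks of binary forms, J. Pure Appl. Algebra {\bf 223} (2019), 2062--2079.

\bibitem{OT} G.~Ottaviani, E.~Teixeira Turatti, Generalized identifiability of sums of squares, arXiv:2402.05189.

\bibitem{Ox} J.~Oxley, Matroid Theory, 2nd ed., Oxford University Press, 2011.

\bibitem{Sa} W.~Sawin, The asymptotic in Waring's problem over function fields via a singular locus in the circle method, arXiv:2412.14053.

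\bibitem{Sch} C.~Scheiderer, Sum of squares length of real forms, arXiv:1603.05430.

\end{thebibliography}
\end{document}
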